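# On difference substitutions between consistent-around-the-cube lattice equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassotakis and Nieszporski asked whether a substitution involving several lattice points can reduce their non-multiaffine models F1 and G1 to an equation of the Adler–Bobenko–Suris (ABS) list or to a linear equation. We show that no such substitution connects them, in either direction, with an ABS equation or a linear quad equation. More generally, consider the ABS equations together with all scalar potentials of the Yang–Baxter maps $F_I,\dots,F_V$. We prove that every substitution between two of these models is a Yang–Baxter permutation of lattice parameters followed by a shift and a point transformation. This holds for every order, in every dimension, and with arbitrary dependence on the lattice site. The non-multiaffine potentials are then classified by a pencil of conics and a line, which gives a two-parameter family of pairwise inequivalent consistent equations.

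**Keywords:** Consistency around the cube, Yang–Baxter maps, difference substitutions, Miura transformations

**Mathematics Subject Classification:** 37K35, 37K60, 39A36

## 1. Introduction

A nonlinear equation is new only as long as no change of variables turns it into an old one. Point transformations do not settle the matter: the Burgers equation comes from the heat equation, and the KdV equation from its modified version, through substitutions that contain a derivative. On a lattice such a substitution may involve any number of neighbouring points, and it may vary from site to site.

We study this problem for the models that Kassotakis and Nieszporski [1] derived from the system
$$u^i_j+u^j=\frac{p^i-p^j}{u^i-u^j},\qquad i,j=1,\dots,n,\quad i\ne j. \tag{1}$$
The function $u^i$ lives on the edges of $\mathbb Z^n$ in direction $i$, the parameter $p^i$ depends on $m_i$ only, and subscripts denote shifts. System (1) has three potentials,
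$$x_i-x=u^i,\qquad z_i+z=(u^i)^2-p^i,\qquad f_i-f=(u^i)^3-3p^iu^i. \tag{2}$$
The first obeys the lattice potential KdV equation, H1 of the ABS list [2]. The other two obey the non-multiaffine models
$$\text{(G1)}\qquad z_{ij}-z=(p^i-p^j)\frac{z_j-z_i}{(u^i-u^j)^2},$$
$$\text{(F1)}\qquad f_{ij}-f=(p^i-p^j)\left[\frac{(p^i-p^j)^2}{(u^i-u^j)^3}+\frac{f_i-f_j}{(u^i-u^j)^2}-u^i+u^j\right],$$
where $u^i$ is determined by (2). Both are consistent around the cube.

It was observed in [1] that for $n>2$ no *point* transformation takes F1 to the ABS list, because F1 lacks the tetrahedron property. Whether a *difference substitution* reduces F1 or G1 to an ABS equation, or to a linear one, was left open.

Since then the potentials of all five quadrirational Yang–Baxter maps $F_I,\dots,F_V$ of [4] have been found [5, 6]. Following [1], we call their equations *idolons*. The model G1, which goes back to [9], reappeared in the multi-quadratic list of [8]. The known links from these equations to the ABS list are Bäcklund transformations, which require solving a further difference equation. As for obstructions, Startsev [10] treated invertible transformations of autonomous quad equations, and Levi and Scimiterna [11] gave linearizability tests for several short substitutions. To our knowledge the question of [1] has remained open.

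We prove three results.

- Every substitution between two idolons or ABS equations is, on each finite box, a permutation of parallel lattice strips followed by a shift and a point transformation (Theorem 1). Invertibility is not assumed.
- No substitution connects F1 or G1 with the ABS list, or with each other, even for $n=2$. The same holds for a two-parameter family of idolons (Theorem 2).
- No substitution connects any of these models with a linear quad system. On $\mathbb Z^2$, no nonconstant local expression in their solutions obeys a scalar linear equation, whatever its stencil (Theorem 3).

Section 2 introduces the models and the five properties of them that we use. Section 3 analyses the linearized equation on two adjacent columns. The main theorem is proved in Section 4 and applied in Section 5. Section 6 deals with linear equations.

## 2. Lattice models and their substitutions

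### 2.1. Quad systems

A *quad system* on $\mathbb Z^n$, $n\ge2$, assigns to each elementary square a holomorphic equation that can be solved for each of the four vertex values. The equations may vary from square to square and are considered near one nonsingular solution. We require consistency: the values on the $n$ axes through any lattice point are free and determine the solution.

**Definition.** A *substitution* from a quad system for $x$ to a quad system for $w$ is a family of holomorphic functions
$$w(m)=W_m\big(x(m+e):\ \max_i|e_i|\le N\big),\qquad m\in\mathbb Z^n, \tag{3}$$
with $N$ independent of $m$, which takes solutions to solutions and for which the values of $w$ on the axes are functionally independent.

The last condition says that the general solution goes to the general solution. The edge variables $u^i$ are locally functions of the potential, so $W_m$ may contain them too.

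Each computation below involves finitely many sites, so it takes place on the finite-dimensional manifold of solutions on a large box. We work near a generic point of that manifold. Thus "nonzero" means "not identically zero", and dimensions are the generic ones.

On a square with bottom edge $x,x_1$ and top edge $x_2,x_{12}$ put
$$a=\frac{\partial x_{12}}{\partial x_2}\Big|_{x,\,x_1},\qquad b=\frac{\partial x_1}{\partial x}\Big|_{x_2,\,x_{12}}.$$
The coefficient $a$ is a function of $x_2,x_{12}$ alone exactly when the equation can be written as
$$\varphi(x,x_1)=\chi(x_2,x_{12}).$$
For one implication, take $\chi$ to be a first integral of $dx_{12}=a\,dx_2$; for the other, differentiate. This is the form that occurs in [10]. We call a system *non-split* if no square has this form, for either pair of opposite edges.

### 2.2. The models

By a *model* we mean a quad system of one of the following two kinds, with arbitrary parameter functions $p^i(m_i)$.

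**ABS systems.** Each square carries $Q(x,x_i,x_j,x_{ij};p^i,p^j)=0$, where $Q$ is one of H1–H3, A1, A2, Q1–Q4. These equations are multiaffine, have the symmetries of the square, and are consistent around the cube [2]. To two vertices one attaches the biquadratic $h=Q_yQ_z-QQ_{yz}$, where $y,z$ are the other two.

Call a pair of parameters *admissible* if $Q$ is irreducible and its two diagonal biquadratics, viewed on $\mathbb P^1\times\mathbb P^1$, have no factor in one variable alone. Generic pairs are admissible [2, 3]; for H1 the condition is $p\ne q$. We assume that parameters of different directions form admissible pairs, and that two parameters of one direction are equal or admissible.

**Idolons.** Let $C_p=\{K_p=0\}$, $K_p=K_0+pK_\infty$, be the smooth members of a pencil of conics. Put a point of $C_{p^i}$ on each edge in direction $i$, with $p^i\neq p^j$. On each square require that the four points $u,U\in C_p$ and $v,V\in C_q$ be the intersections of the two conics with one line. This rule is consistent around the cube, and the five types of pencil give the maps $F_I,\dots,F_V$ [4].

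Choose a nonzero linear form $\ell$ and, in affine coordinates $(\xi,\eta)$, put
$$\omega=\frac{\ell\,d\xi}{K_\infty\,\partial_\eta K_p}\qquad\text{on } C_p.$$
The divisor of $\omega$ is that of $\ell$ minus that of $K_\infty$.

Restrict $K_pK_q$ to the moving line $\eta=A\xi+B$, obtaining a quartic $D(\xi)$. Since $K_q=(q-p)K_\infty$ on $C_p$, differentiating the equations of the conics gives
$$\omega=\pm(p-q)\,\frac{\ell\cdot(\xi\,dA+dB)}{D'(\xi)}, \tag{4}$$
with the sign $+$ at $u,U$ and $-$ at $v,V$. The numerator has degree at most two in $\xi$, so the residue theorem yields
$$\omega(u)+\omega(U)=\omega(v)+\omega(V).$$
This is Abel's theorem for $C_p\cup C_q$; see [14], and [13] for abelian relations of Yang–Baxter maps. Hence there is a potential $\psi$ with
$$d\psi+d\psi_i=\omega(u^i). \tag{5}$$
The quad system for $\psi$ is the *idolon of the pencil and the line $\ell$*. Up to adding a fixed function of the site, these are the potentials listed in [6].

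The pencil $K_p=\eta-\xi^2-p$ gives $F_V$, which is (1) after the change $(p^i,u^i)\mapsto(-p^i,(-1)^{m_1+\dots+m_n}u^i)$. Comparing (5) with (2), we obtain, up to point transformations,
$$\ell=1:\ \text{H1},\qquad \ell=\xi:\ \text{G1},\qquad \ell=\eta:\ \text{F1}. \tag{6}$$

### 2.3. Five properties

Choose any lattice direction, with either orientation, and call it vertical. A *column* is a lattice line in that direction. A *row* is a lattice hyperplane transverse to it, and a *strip* lies between two consecutive rows. Subscripts $L,R$ refer to the left and right sides of a vertical square.

**Proposition 1.** *Every model has the following properties.*

- **(P1)** *Each vertical edge has a coordinate $s\in\mathbb P^1$ which, for a fixed lower value, can replace the upper value. On a square, $s_R=M(s_L)$, where $M$ is a Möbius map depending only on $x,x_1$.*
- **(P2)** *$ab=\gamma_R(x_1,x_{12})/\gamma_L(x,x_2)$ for some functions $\gamma_L,\gamma_R$.*
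- **(P3)** *The model is non-split.*
- **(P4)** *There are no $\mathbb P^1$-valued functions $\sigma_L(x)$, $\sigma_R(x_1)$, constant or not, with $M(\sigma_L)=\sigma_R$.*
- **(P5)** *Let $x,y,z$ be consecutive values in a column, on strips with parameters $p,p'$. If $p\ne p'$, there is an invertible change $y\mapsto\tilde y(x,y,z)$ of the middle row, called a flip, which produces the same model with $p,p'$ interchanged. If $p=p'$, the map $M$ of the upper strip satisfies $M(\sigma_L)=\sigma_R$ for some functions $\sigma(x,y)$.*

*Proof for ABS systems.* Property (P1) holds with $s=x_2$. On $Q=0$ we have
$$a=-\frac{Q_{x_2}}{Q_{x_{12}}}=-\frac{h(x,x_{12})}{h(x,x_2)},\qquad ab=\frac{Q_xQ_{x_2}}{Q_{x_1}Q_{x_{12}}}=\frac{h(x_1,x_{12})}{h(x,x_2)}.$$
This gives (P2). If $a$ did not depend on $x$, then $h(x,x_{12})$ would be a product of functions of one variable. Admissibility excludes this, so (P3) holds.

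For (P4), suppose $Q(x,x_1,\sigma_L(x),\sigma_R(x_1))=0$ identically. After a Möbius change the values of $\sigma$ are finite. If $\sigma_L$ is constant, then $Q_x$ also vanishes at these points. So $h(x_1,\sigma_L)=0$ for all $x_1$, against admissibility. The case of constant $\sigma_R$ is symmetric.

If neither is constant, the biaffine polynomials vanishing on each graph form a space of dimension at most one. Therefore
$$Q=B_L(x,x_2)\,E_R(x_1,x_{12})+E_L(x,x_2)\,B_R(x_1,x_{12}).$$
Such a $Q$ is reducible or split, a contradiction.

In (P5), define $\tilde y$ by $Q(x,y,\tilde y,z;p,p')=0$. The claim is then consistency around the cube; these are the flips of strips used in [9]. If $p=p'$, the reflection symmetry of $Q$ lets us take $\sigma=x$.

*Proof for idolons.* Let $u,U,v,V$ be the bottom, top, left and right points of a square. Take for $s$ a projective coordinate on $C_q$. For fixed $u$ the map $v\mapsto V$ is an involution of $C_q$, which proves (P1).

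Use a generic affine chart and denote points by their $\xi$-coordinates. When one point $\xi_0$ of the line is fixed, $\xi\,dA+dB$ is proportional to $\xi-\xi_0$. The coefficients $a,b$ are the values of $\omega(V)/\omega(v)$ for fixed $u$ and fixed $U$. So (4) gives
$$a=-\frac{\ell(V)(v-U)}{\ell(v)(V-U)},\qquad b=-\frac{\ell(V)(v-u)}{\ell(v)(V-u)},\qquad ab=\frac{(\ell^2/K_p)(V)}{(\ell^2/K_p)(v)}.$$
This proves (P2). For fixed generic $U$, the rational function $a$ of $v$ has a pole where $\ell(v)=0$. It is therefore not constant, and (P3) holds.

For (P4), suppose $v=\sigma_L(\psi)$ and $V=\sigma_R(\psi_1)$ are always collinear with $u=u(\psi+\psi_1)$. If $v$ is constant, then $V$ is a nonconstant function of $\psi+\psi_1$ and also a function of $\psi_1$, which is absurd. The case of constant $V$ is symmetric. Otherwise $\omega(u)=d\psi(v)+d\psi_1(V)$, so the ratio $\omega(u)/\omega(v)$ at fixed $V$ depends on $v$ only. By (4) this ratio is
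$$\frac{\ell(u)(v-U)}{\ell(v)(u-U)}.$$
For fixed generic $v$ it has a pole when the line touches $C_p$, a contradiction.

In (P5), replace the points on the two vertical edges by the other two intersections of their line with $C_{p'}$ and $C_p$, and define $\tilde y$ by (5). The claim is the consistency theorem of [4]. If $p=p'$, take for $\sigma$ the point on the lower edge. ∎

## 3. The linearized equation on two adjacent columns

Let $\Omega$ be the span of all $dx(m)$ over meromorphic functions of finitely many values of the solution. Let $\Omega_j$ be spanned by the rows $\le j$, and $\Omega^j$ by the rows $\ge j$. Using the axes through a suitable point as coordinates, as in [12], we see that in any quad system:

- the differentials in any one column above row $j$ form a basis of $\Omega/\Omega_j$;
- $\Omega_j\cap\Omega^j$ is spanned by row $j$;
- the spans of hyperplanes of different directions intersect in the span of the intersection of the hyperplanes.

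In the rest of this section we fix two adjacent columns of a model. A *column function* $\gamma$ is a pair $(\gamma_L,\gamma_R)$, each member depending on finitely many values in its own column. We write $f\simeq g$ if $f/g=\gamma_R/\gamma_L$ for a nonzero column function. Let $a_j,b_j$ belong to the square between rows $j$ and $j+1$. By (P2), $b_j\simeq 1/a_j$.

For the square between rows $k$ and $k+1$, a prime denotes $\partial/\partial s$ with the lower rows fixed. Put $\alpha=M'$, so that $\alpha(s_L)\simeq a_k$. As for every Möbius map,
$$\big(M(s)-M(\sigma)\big)^2=\alpha(s)\,\alpha(\sigma)\,(s-\sigma)^2. \tag{7}$$

A *local solution* is a column function $\sigma$ of the rows $\le k$ with $M(\sigma_L)=\sigma_R$. By (P4), the lowest row $j$ on which it depends has $j<k$. Varying that row with the higher rows fixed gives $\alpha(\sigma_L)\,\partial\sigma_L=b_j\,\partial\sigma_R$. So both members of $\sigma$ are nonconstant, hence generically finite, and
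$$\alpha(\sigma_L)\simeq 1/a_j. \tag{8}$$
Only the rows $j,\dots,k$ occur in (8).

We shall also meet column functions $c$ satisfying
$$c_L=\alpha\,c_R+\alpha'/\alpha. \tag{9}$$
This is the transformation law of $g''/g'$. Since $M$ has zero Schwarzian derivative, $S=c'-c^2/2$ obeys
$$S_L=\alpha^2S_R. \tag{10}$$
If $S=0$, then $c=g''/g'=-2/(s-\sigma)$ for a Möbius function $g$ with pole $\sigma$. Equation (9) then says that $g_R\circ M$ is an affine function of $g_L$. Hence $M(\sigma_L)=\sigma_R$.

**Lemma 1.** *If a finite product $\prod a_j^{\nu_j}$ with integer exponents is $\simeq1$, then $\sum\nu_j=0$.*

*Proof.* Take a counterexample whose data lie in rows $0,\dots,k+1$, with $k$ minimal. Write it as
$$\alpha^\nu E=\gamma_R/\gamma_L,\qquad E=\prod_{j<k}a_j^{\nu_j}.$$
If $\nu=0$, then $\gamma$ depends on $s$ by minimality. Differentiation gives $\alpha(\log\gamma_R)'=(\log\gamma_L)'$, so $\alpha\simeq1$, which is a counterexample in the same rows. We may therefore assume $\nu\ne0$. Then $c=-(\log\gamma)'/\nu$ satisfies (9).

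Suppose $S=0$. Then $\gamma=(s-\sigma)^{2\nu}\hat\gamma$, where $\sigma$ is a local solution and $\hat\gamma$ does not depend on $s$. By (7) and (8), $Ea_j^\nu\simeq1$ within rows $0,\dots,k$. The sum of the exponents is unchanged, against minimality.

Suppose $S\ne0$. By (10) we can choose $P=S^{-1/2}$ with $P_R=\alpha P_L$. The function
$$I=P'^2-2PP''=2P^2\,\big\{\textstyle\int ds/P;\,s\big\},$$
where braces denote the Schwarzian derivative, satisfies $I_R=I_L$ and $I'=-2PP'''$. If $I'\ne0$, two level sets of $I$ give two distinct local solutions. If $I'=0$, then $P\,\partial_s$ is a holomorphic vector field on $\mathbb P^1$, and its zeros are local solutions.

Two distinct local solutions give $a_ja_{j'}\simeq1$, by (7) and (8). A double zero, $P=g\cdot(s-\sigma)^2$, gives $\alpha(\sigma_L)=g_L/g_R$ and so $a_j\simeq1$. Both are counterexamples within rows $0,\dots,k$, against minimality. ∎

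**Corollary 1.** *A column function with $I_L=I_R$ is constant.*

Indeed, if $k+1$ were its highest row, differentiation would give $a_k\simeq1$.

The next lemma says that flips are the only local way to reorder two strips.

**Lemma 2.** *Let $x,y,z$ be the values in rows $j-1,j,j+1$. Suppose that one line in $\Omega_{j+1}/\Omega_{j-1}$ is spanned, in each of the two columns, by $dz-\rho\,dy$, where $\rho$ is a column function. Then the two strips have different parameters, and the line is spanned by $d\tilde y$.*

*Proof.* Number the three rows $0,1,2$. Modulo $\Omega_0$,
$$dy_R=a_0\,dy_L,\qquad dz_R=a_1\,dz_L+e\,dy_L,$$
with coefficients depending on these rows only. The hypothesis therefore reads
$$a_0\rho_R=a_1\rho_L+e.$$
If the highest row of $\rho$ were $k+1>2$, differentiation would give $a_0a_k/a_1\simeq1$. If its lowest row were $k<0$, we would get $a_0/(a_1a_k)\simeq1$. Lemma 1 excludes both, so $\rho$ depends only on $x,y,z$.

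*Different parameters.* Let $\tilde s$ be the coordinate (P1) of the edge $(x,\tilde y)$, with map $\tilde M$ and derivative $\tilde\alpha$. In the coordinates $x,y,\tilde s$ the line is spanned by $d\tilde s-\tau\,dy$, where $a_0\tau_R=\tilde\alpha\tau_L$. We must show that $\tau=0$.

Otherwise $\tilde\alpha\simeq a_0$, and $c=-\partial_{\tilde s}\log\tau$ satisfies (9) for $\tilde\alpha$. Here $S=0$, since otherwise (10) gives $a_0^2\simeq1$. So there is $\sigma(x,y)$ with $\tilde M(\sigma_L)=\sigma_R$. By (P4) it depends on $y$, and differentiation in $y$ gives $\tilde\alpha(\sigma_L)\simeq a_0$. But $\tilde\alpha(\tilde s_L)\,\tilde\alpha(\sigma_L)\simeq1$ by (7). Thus $a_0^2\simeq1$, contrary to Lemma 1.

*Equal parameters.* Let $s,\alpha$ refer to the lower square and $\hat s,\hat\alpha$ to the upper one. Take $\sigma$ from (P5). The quantity $1/(\hat s-\sigma)$ is carried from left to right by an affine map with slope $1/\hat\alpha(\sigma_L)$, which is $\simeq\alpha$ by (8). So for a suitable column function $g(x,y)$, the coordinate $t=g/(\hat s-\sigma)$ obeys
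$$t_R=\alpha\,t_L+\mu,$$
where $\mu$ depends only on rows $0,1$. Write the line as $dt-\tau\,ds$. Then
$$\alpha\tau_R=\alpha\tau_L+\alpha't_L+\mu'.$$

One differentiation in $t_L$ shows that $c=-\partial_t\tau$ satisfies (9). A second gives $\partial_tc_L=\alpha^2\partial_tc_R$, so $\partial_tc=0$ by Lemma 1. Now (10) and Lemma 1 give $S=0$. Hence $c=-2/(s-\sigma_0)$, where $\sigma_0$ is a local solution depending on row $0$ alone. This contradicts (P4). ∎

## 4. Substitutions, flips and point transformations

**Theorem 1.** *Consider a substitution from a model to a non-split quad system, for instance to another model. For every finite box there are a finite sequence of flips $x\mapsto\tilde x$, a vector $d\in\mathbb Z^n$ and nonconstant functions $\varphi_m$ of one variable such that*
$$w(m)=\varphi_m\big(\tilde x(m+d)\big)$$
*on that box, near a generic solution. If the parameters of the model are constant, then $w(m)=\varphi_m(x(m+d))$ on the whole lattice.*

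Flips are themselves substitutions, so they cannot be omitted from the statement.

Let $\Gamma_l$ and $\Gamma^l$ be the subspaces of $\Omega$ spanned by the $dw$ in rows $\le l$ and $\ge l$. Then $\Gamma_l\subset\Omega_{l+N}$ and $\Gamma^l\subset\Omega^{l-N}$. Define
$$\varepsilon^+(l,r)=\dim\frac{\Gamma_{l+1}+\Omega_r}{\Gamma_l+\Omega_r},\qquad \varepsilon^-(l,r)=\dim\frac{\Gamma^l+\Omega^r}{\Gamma^{l+1}+\Omega^r}.$$
Each number is $0$ or $1$. They record whether the $l$-th strip of $w$ draws new information from above or from below the $r$-th row of $x$. We shall show that it does exactly one of the two.

Lemmas 3–5 concern a substitution between arbitrary quad systems.

**Lemma 3.** *Write $(\Gamma_l+\Omega_r)/\Omega_r$ in reduced echelon form, in the basis provided by one column. The entries depend only on that column.*

*Proof.* The subspace is spanned by the $dw$ in that column and in the rows $l'$ with $r-N<l'\le l$. So the entries depend only on columns within distance $N$. Passing to an adjacent column changes the basis by a matrix that depends only on the two columns.

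Fix a horizontal direction and transport the echelon form from a distant column on one side. This shows that the entries depend only on the closed half-space on that side. The same holds for the other side, so they depend only on the common hyperplane. Intersecting over all horizontal directions leaves the column. ∎

**Lemma 4.** *Let $\varepsilon_i^\pm$ refer to direction $i$. For $(r_1,\dots,r_n)\in\mathbb Z^n$ and $H\ge N$,*
$$\sum_{i=1}^n\ \sum_{l=r_i-H}^{r_i+H-1}\big(\varepsilon_i^+(l,r_i)+\varepsilon_i^-(l,r_i)\big)\ \ge\ 2nH. \tag{11}$$

*Proof.* The $dw(m)$ in the cube $|m_i-r_i|\le H$ span a space of dimension $1+2nH$. The space $\Omega$ is the direct sum of the line spanned by $dx$ at the centre and the spans of the $2n$ open half-axes. Projection onto the upper half-axis in direction $i$ is reduction modulo $\Omega_{r_i}$. So the image of our space has dimension at most $\sum_l\varepsilon_i^+(l,r_i)$, and likewise for the lower half-axis. Adding the dimensions of all the projections gives (11). ∎

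**Lemma 5.** *Suppose the system for $w$ is non-split. Let the vector field $X$ annihilate $\Gamma_l$ but not $\Gamma_{l+1}$, and let $Y$ annihilate $\Gamma^{l+1}$ but not $\Gamma^l$. Then $X$ and $Y$ do not commute.*

*Proof.* Take a square with $w,w_1$ in row $l$ and $w_2,w_{12}$ in row $l+1$. Then $Xw_2\ne0$ and $Yw\ne0$, and the coefficient of the square is $a=Xw_{12}/Xw_2$. Since $Yw_2=Yw_{12}=0$, commutativity would give $Ya=0$. But in the coordinates $w,w_2,w_{12}$ we have $Ya=(\partial a/\partial w)\,Yw\ne0$. ∎

**Lemma 6.** *Suppose the system for $x$ is a model. Given $r$ and finitely many values of $l$, finitely many flips of rows above $r$ turn every $\Gamma_l+\Omega_r$ into one of the spaces $\Omega_k$, $k\ge r$.*

*Proof.* Call these subspaces $U_1\subset\dots\subset U_t$, and choose $J$ with $U_t\subset\Omega_J$. For $r<j\le J$, let $\lambda(j)$ be the least $i$ with $\Omega_j\subset\Omega_{j-1}+U_i$, or $\infty$ if there is none. Exactly $\dim U_i/\Omega_r$ labels are $\le i$. So if $\lambda$ is nondecreasing, each $U_i$ is some $\Omega_k$.

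Otherwise $\lambda(j)>\lambda(j+1)=i$ for some $j$. Then
$$\big((U_i+\Omega_{j-1})\cap\Omega_{j+1}\big)/\Omega_{j-1}$$
is a line different from $\Omega_j/\Omega_{j-1}$. Its slope is a column function by Lemma 3. By Lemma 2, row $j$ can be flipped, and the line becomes the new $\Omega_j/\Omega_{j-1}$.

The flip changes no other $\Omega_k$. It therefore interchanges $\lambda(j)$ and $\lambda(j+1)$, which lowers the number of inversions. We again have a substitution from a model, with $N$ increased by at most one, so we can repeat the step until no inversion remains. ∎

*Proof of Theorem 1.* We first show that in every direction
$$\varepsilon^+(l,r)+\varepsilon^-(l,r)=1\qquad\text{for all } l,r. \tag{12}$$

Suppose both terms equal $1$. Apply Lemma 6 above row $r$ and its mirror image below row $r$. The first set of flips preserves $\Omega^{k'}$ for $k'\le r$, and the second preserves $\Omega_k$ for $k\ge r$. So we obtain $k'\le r\le k$ with
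$$\Gamma_l+\Omega_r=\Omega_k,\quad \Gamma_{l+1}+\Omega_r=\Omega_{k+1},\quad \Gamma^{l+1}+\Omega^r=\Omega^{k'},\quad \Gamma^l+\Omega^r=\Omega^{k'-1}.$$
Use as coordinates the axes through a point of row $r$. Let $X$ and $Y$ be the partial derivatives with respect to the values on the vertical axis in rows $k+1$ and $k'-1$. They commute and satisfy the hypotheses of Lemma 5, which is impossible.

Thus each of the $2nH$ brackets in (11) is at most $1$, and so each equals $1$. Since $H$ and the centre are arbitrary, (12) follows. It remains true after any finite sequence of flips.

Now let the box occupy the rows $l_1\le l\le l_2$, and put $r=l_1-N$. For $l\ge l_1$ we have $\Gamma^l\subset\Omega^r$. Hence $\varepsilon^-(l,r)=0$ and $\varepsilon^+(l,r)=1$. By Lemma 6, after some flips there is an integer $d$ such that
$$\Gamma_l+\Omega_r=\Omega_{l+d},\qquad l_1\le l\le l_2.$$

Fix such an $l$ and put $k=l+d$. For $l'\ge l$ we have $\Gamma_{l'}+\Omega_k=\Gamma_{l'}+\Omega_r$, so $\varepsilon^+(l',k)=1$. By (12), $\varepsilon^-(l',k)=0$. Hence $\Gamma^{l'}+\Omega^k$ is the same space for all $l'\ge l$, and for large $l'$ it is $\Omega^k$. We conclude that $\Gamma^l\subset\Omega^k$. Therefore every $dw$ in row $l$ lies in $\Omega_k\cap\Omega^k$, the span of row $k$.

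Repeat the argument in the other directions. A flip in one direction acts inside the rows of every other direction, so it preserves what has been achieved. In the end $dw(m)$ is a nonzero multiple of $d\tilde x(m+d)$ for every $m$ in the box.

For constant parameters there are no flips. The vector $d$ is then determined by any one site, so it does not depend on the box. ∎

## 5. Equivalence classes of idolons

Call the line $\ell$ *special* if it is a component of a singular conic of the pencil. A pencil has at most six special lines.

**Theorem 2.** *Let $\mathcal E$ be an idolon whose line is not special.*

1. *There is no substitution from $\mathcal E$ to an ABS system, or from an ABS system to $\mathcal E$.*
2. *If a substitution in either direction connects $\mathcal E$ with another idolon, then their pairs (pencil, line) are projectively equivalent. Conversely, projectively equivalent pairs give the same idolons, up to scaling $\psi$ and renaming the parameters.*

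*Proof.* By Theorem 1, a substitution makes a square of one model point equivalent to a square of the other. Flips only reorder the parameters. We therefore study a point equivalence $w=\varphi(\psi),\dots,w_{12}=\varphi_{12}(\psi_{12})$ of two squares, marking the data of the second by a tilde.

Both $s$ and $\tilde s$ are carried across the square by Möbius maps. So $S=\{\tilde s;s\}$ obeys (10), and it vanishes by Lemma 1. Hence
$$\{\tilde s;\psi_2\}=\{s;\psi_2\}=:\Sigma(\psi+\psi_2). \tag{13}$$

If $\omega=d\Phi(s)$, then $\Sigma=-\{\Phi;s\}/\Phi'^2$. This rational function on $C_q$ has a pole at every zero of $\omega$. If $\omega$ has no zeros, then $\omega=ds/P$ with $\deg P\le2$, and $\Sigma=PP''-P'^2/2$ is constant. Moreover, $\omega$ has no zeros exactly when $K_\infty$ vanishes on $\ell\cap C_q$, counted with multiplicity. This means that $K_\infty$ is a multiple of $K_q$ on $\ell$, that is, $\ell$ is special. Thus $\Sigma'\ne0$ for $\mathcal E$.

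For an ABS square, $\tilde s=\varphi_2(\psi_2)$. The left side of (13) then does not depend on $\psi$, so $\Sigma'=0$. This contradiction proves part 1.

For a second idolon, (13) and its mirror image read
$$\Sigma(\psi+\psi_2)=\tilde\Sigma(\varphi+\varphi_2)\,\varphi_2'^2+\{\varphi_2;\psi_2\}=\tilde\Sigma(\varphi+\varphi_2)\,\varphi'^2+\{\varphi;\psi\}.$$
Differentiating the first expression in $\psi$ and the second in $\psi_2$ gives
$$\Sigma'=\tilde\Sigma'\,\varphi'\varphi_2'^2=\tilde\Sigma'\,\varphi_2'\varphi'^2.$$
Therefore $\varphi'(\psi)=\varphi_2'(\psi_2)$ is a constant $\kappa$. The same argument applies to all four edges. By (5), the points $\tilde u,\tilde U,\tilde v,\tilde V$ are then functions of $u,U,v,V$ respectively, and $\tilde\omega=\kappa\omega$.

We obtain a local biholomorphism between the two planes of lines. It takes four foliations by straight lines, the level sets of $u,U,v,V$, to four such foliations. Such a map is projective, by a classical argument of web geometry [14]: it pulls $y''=0$ back to an equation whose right side is a cubic in $y'$, and this cubic has four roots.

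The dual projective map takes $C_p,C_q$ to $\tilde C_p,\tilde C_q$, and the divisor of $\omega$ to that of $\tilde\omega$. So it takes the pencil to the pencil and $\ell$ to $\tilde\ell$.

Conversely, a change of projective coordinates, or of the basis $K_0,K_\infty$, multiplies $\omega$ by a constant independent of $p$. ∎

Pencils of conics depend on eight parameters and lines on two, while the projective group has dimension eight. So there is a two-parameter family of pairwise inequivalent idolons, none of which is equivalent to an ABS system.

**Corollary 2.** *For every $n\ge2$ and all parameter functions, no substitution in either direction connects F1 or G1 with an ABS system, or F1 with G1. The potentials of (1) are of exactly three types: H1, G1 and F1.*

*Proof.* The only singular conic of the pencil $\eta-\xi^2-p$ is the double line at infinity. So the lines $\xi=0$ and $\eta=0$ in (6) are not special. The first passes through the base point of the pencil and the second does not, so they are inequivalent. Finally, the maps $(\xi,\eta)\mapsto(\xi+t,\ \eta+2t\xi+t')$ preserve the pencil and reduce any $\ell$ to a multiple of $1$, $\xi$ or $\eta$. ∎

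By complexification, the corollary covers real-analytic substitutions for the real single-valued form of F1 given in [1].

## 6. Linear equations

The coefficients of the linear equations below may depend arbitrarily on the site.

**Theorem 3.**

1. *There is no substitution from a model to a linear quad system.*
2. *There is no substitution from a linear quad system to a model.*
3. *Let $n=2$, and let $w(m)$ be nonconstant functions of the form (3) on the solutions of a model, not necessarily independent. Then $w$ obeys no equation $\sum_{e\in\mathcal S}c_e(m)\,w(m+e)=c(m)$ with $\mathcal S$ finite and nonempty and all $c_e(m)\ne0$.*

*Proof.* In (11), each of the $2n$ sums of $\varepsilon_i^+$ or $\varepsilon_i^-$ is at most $H+N$. So each is at least $H-(2n-1)N$. It follows that, for any substitution and any $r$,
$$\varepsilon^+(l,r)=0\ \text{ for at most } 2nN \text{ values } l\ge r,\qquad \varepsilon^-(l,r)=0\ \text{ for at most } 2nN \text{ values } l<r. \tag{14}$$

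*Part 1.* By (14), no $\Omega_k$ contains all the $\Gamma_l$. So there are $l,k$ with $\Gamma_l\subset\Omega_k$, $\Gamma_{l+1}\subset\Omega_{k+1}$ and $\Gamma_{l+1}\not\subset\Omega_k$. In each column we then have $dw(l+1)=g\,dx(k+1)$ modulo $\Omega_k$, with $g\ne0$ depending on nearby columns. The linear equation gives $a_kg_R=\mathrm{const}\cdot g_L$ in every horizontal direction. As in Lemma 3, $g$ is a column function. Thus $a_k\simeq1$, contrary to Lemma 1.

*Part 2.* We shall find constant vector fields that contradict Lemma 5. For this we must first bound the number of first integrals of the linear system.

In the model, consider the columns of one coordinate plane, numbered by integers. Let $E_i$ be spanned by the $dw$ in column $i$ and rows $-H,\dots,H$. We claim that $E_i\cap E_j=0$ for some $i<j$.

For $i\le m\le j$ we have $E_i\cap E_j\subset E_m$, as one sees using axes through column $m$. So $E_i\cap E_j$ decreases with $j$ to a limit, and these limits increase with $i$ to a space $T$. For large $m$, the space $T$ is the intersection of $E_m$ with some $E_i$ on its left, and also with some $E_j$ on its right. Hence its echelon form in $E_m$ depends only on column $m$.

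On the manifold of solutions in columns $m,m+1$, the Pfaffian system $T$ is thus pulled back from each column. Its Cauchy characteristic distribution is involutive, annihilates $T$, and contains the tangents to the fibres of both projections. If $T\ne0$, this distribution has a nonconstant first integral, against Corollary 1. So $T=0$, and the claim is proved.

For the linear system, let $\Lambda$ be the space of constant 1-forms that lie in the span of every column. Let $\Lambda_H$ be its part supported in rows $-H,\dots,H$. The $dx$ within distance $N$ of our segment of column $i$ span a space of dimension $2H+1+2nN$, which contains $E_i$ and $\Lambda_H$. The same holds for column $j$. Therefore
$$2(2H+1)\le 2(2H+1+2nN)-\dim\Lambda_H.$$
So $\dim\Lambda\le4nN$, and $\Lambda\subset\Omega_J$ for some $J$.

Take $r>J+2N$ and $r'>r+4nN$. By (14) there is $l$ with $r\le l<r'$ and $\varepsilon^+(l,r)=\varepsilon^-(l,r')=1$. Consider the echelon forms of $\Gamma_l,\Gamma_{l+1}$ modulo $\Omega_r$, and of $\Gamma^l,\Gamma^{l+1}$ modulo $\Omega^{r'}$.

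The bases of different columns are now related by constant matrices. By Lemma 3, each entry is then a function of every single column, so its differential lies in the span of $\Lambda$. But the entries depend only on rows above $J$. Hence they are constant.

We can therefore choose the fields $X,Y$ of Lemma 5 with constant coefficients. Such fields commute, which contradicts (P3) and Lemma 5.

*Part 3.* Tile the plane by disjoint squares of $(2N+1)^2$ sites. We show that the values of $w$ at their centres are linearly independent modulo constants.

Suppose there is a relation, and consider the highest band of tiles that occurs in it, with bottom row $j$. A function $w$ from this band cannot have $dw\in\Omega_{j-1}$. It would then be a function of row $j-1$ and also of row $j$, hence constant by Corollary 1 with the two directions interchanged. So for some $k\ge j-1$, the differentials of all terms lie in $\Omega_{k+1}$, but not all lie in $\Omega_k$. The terms from lower bands vanish modulo $\Omega_k$.

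Let the leftmost tile whose term survives modulo $\Omega_k$ end in column $i$. Its term is $\gamma_L\,dx(i,k+1)$, where $\gamma_L\ne0$ depends on columns $\le i$. The other terms add up to $\gamma_R\,dx(i+1,k+1)$, where $\gamma_R$ depends on columns $\ge i+1$. The relation gives
$$\gamma_L+a_k\gamma_R=0.$$
This forces $\gamma_L$ to depend only on column $i$, and $\gamma_R$ only on column $i+1$. So $a_k\simeq1$, contrary to Lemma 1.

Consequently the functions $w(m)$ in an $H\times H$ square span a complex vector space whose dimension grows like $H^2$. A linear equation would express each of them, away from the boundary, through lexicographically earlier ones and a constant. The dimension would then be $O(H)$, a contradiction. ∎

## 7. Comments

The relations (2) connect F1 and G1 with H1 by discrete quadratures. Corollary 2 shows that no local formula can replace these quadratures. Different potentials of one edge system can thus be inequivalent equations in a much stronger sense than was shown in [1].

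The non-split hypothesis in Theorem 1 cannot be dropped. For $n=2$ and constant parameters, $w=u^1-u^2$ is a substitution from each of H1, G1 and F1 to Hirota's KdV equation
$$w+\frac{p^1-p^2}{w_1}=w_{12}+\frac{p^1-p^2}{w_2},$$
which is split. Further equations for edge and face variables are given in [7]. It also matters that both systems live on the same lattice. Transformations that change the underlying graph, such as the one from $F_I$ to the multi-quadratic equation Q4\* in [15], are outside our definition.

Two cases are not covered. We have not excluded substitutions *from* linear systems with several components, or with a stencil larger than a square. We have also not treated, as sources, those multi-quadratic equations of [8] that are not idolons. The proof of Theorem 1 uses only (P1)–(P5), so it applies to any of them for which these properties are verified.

## References

[1] P. Kassotakis, M. Nieszporski, On non-multiaffine consistent-around-the-cube lattice equations, *Phys. Lett. A* 376 (2012) 3135–3140; arXiv:1106.0435.

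[2] V. E. Adler, A. I. Bobenko, Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, *Commun. Math. Phys.* 233 (2003) 513–543.

[3] V. E. Adler, A. I. Bobenko, Yu. B. Suris, Discrete nonlinear hyperbolic equations. Classification of integrable cases, *Funct. Anal. Appl.* 43 (2009) 3–17.

[4] V. E. Adler, A. I. Bobenko, Yu. B. Suris, Geometry of Yang–Baxter maps: pencils of conics and quadrirational mappings, *Comm. Anal. Geom.* 12 (2004) 967–1007.

[5] P. Kassotakis, M. Nieszporski, Families of integrable equations, *SIGMA* 7 (2011) 100.

[6] P. Kassotakis, M. Nieszporski, Systems of difference equations on a vector valued function that admit 3D space of scalar potentials, arXiv:1908.01706.

[7] P. Kassotakis, M. Nieszporski, Difference systems in bond and face variables and non-potential versions of discrete integrable systems, *J. Phys. A* 51 (2018) 385203.

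[8] J. Atkinson, M. Nieszporski, Multi-quadratic quad equations: integrable cases from a factorised-discriminant hypothesis, *Int. Math. Res. Not.* (2014) 4215–4240.

[9] V. E. Adler, A. P. Veselov, Cauchy problem for integrable discrete equations on quad-graphs, *Acta Appl. Math.* 84 (2004) 237–262.

[10] S. Ya. Startsev, On non-point invertible transformations of difference and differential-difference equations, *SIGMA* 6 (2010) 092.

[11] D. Levi, C. Scimiterna, Linearizability of nonlinear equations on a quad-graph by a point, two points and generalized Hopf–Cole transformations, *SIGMA* 7 (2011) 079.

[12] A. V. Mikhailov, J. P. Wang, P. Xenitidis, Recursion operators, conservation laws and integrability conditions for difference equations, *Theor. Math. Phys.* 167 (2011) 421–443.

[13] Y. Gyotoku, The independence-preserving property and planar web geometry, arXiv:2607.20646.

[14] J. V. Pereira, L. Pirio, *An Invitation to Web Geometry*, Springer, 2015.

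[15] J. Atkinson, Idempotent biquadratics, Yang–Baxter maps and birational representations of Coxeter groups, arXiv:1301.4613.
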